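\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{thunder}{Theorem (Thunder)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ux}{\mathbf x}
\newcommand{\uz}{\mathbf z}
\newcommand{\uw}{\mathbf w}
\newcommand{\uv}{\mathbf v}
\newcommand{\ua}{\mathbf a}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator*{\avg}{avg}

\title{Thue Equations, Lattices and Congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be an integral binary form of degree $d\ge 3$ with content 1 and discriminant $D\ne0$. We show that $|F(x,y)|=m$ has $O(d+d/\epsilon)$ integer solutions when $|D|\ge m^{(d-1)(1+\epsilon)}$. This halves the exponent needed by Stewart and Thunder, and for cubic forms the exponent $d-1$ is best possible. As a consequence, the exponent $2/d$ in their theorems on large divisors of $m$ is lowered to $1/(d-1)$. We also replace Thunder's bound for the lattice points with $|F(x,y)|\le m$ by one that is sharp, up to an absolute constant, in all of its parameters.
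\end{abstract}

\maketitle

\section*{Introduction}

Let $F(X,Y)\in\Z[X,Y]$ be a form of degree $d\ge3$ with content 1 and non-zero discriminant $D(F)$, and let $m$ be a positive integer. We keep these assumptions throughout. Our subject is the number of integer solutions to the Thue equation
\begin{equation}\label{eq}
|F(x,y)|=m
\end{equation}
and to the inequality
\begin{equation}\tag{1$'$}\label{ineq}
|F(x,y)|\le m.
\end{equation}
A point of a lattice is \emph{primitive} if it is not a proper multiple of another point of that lattice. When no lattice is named we mean $\Z^2$. All constants implied by $\ll$, $\asymp$ and $O$ are absolute.

Finiteness results for \eqref{eq} go back to Thue \cite{Thue}, and the first bound independent of the coefficients of $F$ is due to Evertse \cite{Ev}. Bombieri and Schmidt \cite{BS} showed that there are $\ll d^{1+\omega(m)}$ primitive solutions, where $\omega(m)$ counts the primes dividing $m$. Stewart \cite{St} found that only part of $m$ need be taken into account. If $m'$ is a divisor of $m$ prime to $D(F)$ and $(m')^{1+\epsilon}\ge m^{(2/d)+\epsilon}/|D(F)|^{1/d(d-1)}$, his bound is $\ll(d+1/\epsilon)d^{\omega(m')}$.

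Thunder \cite{Th} strengthened this by recasting it in terms of lattices. Let $c_F(p)$ be the number of linear factors of $F$ over $\Q_p$, let $c_F(m)=\prod_{p\mid m}c_F(p)$, and put
\[
E(m,A)=d+\frac d{\log d}\log\left(2+\frac{\log m}{\log(2+A)}\right).
\]
With the numerical constants suppressed, Theorem 2 and its Corollary in the arXiv version of \cite{Th} give the following.

\begin{thunder}
A sublattice $\Lambda\subseteq\Z^2$ with $\det(\Lambda)=Am^{2/d}/|D(F)|^{1/d(d-1)}$ has $\ll(1+1/A)E(m,A)$ primitive points satisfying \eqref{ineq}. If $m'$ is a divisor of $m$ prime to $D(F)$ and $m'=Am^{2/d}/|D(F)|^{1/d(d-1)}$ with $A\ge1$, then \eqref{eq} has $\ll E(m,A)c_F(m')$ primitive solutions.
\end{thunder}

For $m'=1$ the results of Stewart and Thunder require $|D(F)|\ge m^{2(d-1)}$. The same exponent limits the bounds of Gy\H ory \cite{Gy} and Akhtari \cite{Ak}, which have better numerical constants. Our first result halves it.

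\begin{theorem}\label{T1}
Suppose $|D(F)|\ge m^{d-1}$ and write $|D(F)|^{1/d(d-1)}=Am^{1/d}$. Then the number of integer solutions to \eqref{eq}, primitive or not, is
\[
\ll d+\frac{\log m}{1+\log A}.
\]
In particular, it is $\ll d+d/\epsilon$ if $|D(F)|\ge m^{(d-1)(1+\epsilon)}$ with $\epsilon>0$.
\end{theorem}

\begin{corollary}\label{C1}
Let $m'$ be a divisor of $m$ prime to $D(F)$, and suppose
\[
m'=Am^{1/(d-1)}/|D(F)|^{1/(d-1)^2}
\]
with $A\ge1$. Then the number of primitive solutions to \eqref{eq} is
\[
\ll\left(d+\frac{\log(m/m')}{1+\log A}\right)c_F(m').
\]
\end{corollary}

\begin{proof}
Lemma \ref{Llat} below reduces the problem to $c_F(m')$ equations $|G(x,y)|=m/m'$, where $G$ has content 1 and
\[
|D(G)|^{1/(d-1)}=|D(F)|^{1/(d-1)}(m')^{d-2}=A^{d-1}m/m'.
\]
Theorem \ref{T1} applies to each of them, with $A^{(d-1)/d}$ in place of $A$.
\end{proof}

Thus any divisor $m'\ge m^{\epsilon+1/(d-1)}$ prime to $D(F)$ gives the bound $\ll(d+1/\epsilon)c_F(m')$. For cubic forms the critical size of $m'$ drops from $m^{2/3}$ to $m^{1/2}$. There is also a gain in the old range. Thunder's hypothesis on $m'$ says that $A^{d-1}\ge m/m'$ in Corollary \ref{C1}, and then our bound is $\ll d\,c_F(m')$, with neither Stewart's $1/\epsilon$ nor Thunder's $\log\log m$.

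The improvement comes from the primes dividing $m/m'$. Even without sorting the solutions into lattices at these primes, we can show that they contribute a large factor to the determinant of an average pair of solutions. The same idea applies to \eqref{ineq} combined with a congruence. Let $r_F(p)$ be the number of zeros of $F$ in $\PP^1(\mathbb F_p)$, counted with multiplicity. Then $r_F(p)\le d$, and $r_F(p)=c_F(p)$ when $p\nmid D(F)$. A prime with $r_F(p)=0$ divides no value of $F$ at a primitive point. For a positive integer $n$ free of such primes, put
\[
n_F=\prod_{p^a\|n}p^{a/r_F(p)}\ \ge\ n^{1/d}.
\]

\begin{theorem}\label{T2}
Let $n$ be as above and let $\Lambda\subseteq\Z^2$ be a sublattice whose determinant is prime to $n$. Define $A>0$ by
\[
n_F\det(\Lambda)=Am^{2/d}/|D(F)|^{1/d(d-1)}.
\]
Then the number of primitive points of $\Lambda$ satisfying \eqref{ineq} and $n\mid F(x,y)$ is
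\[
\ll\frac{1+\log n}{\log(1+A)}+E(m,A).
\]
\end{theorem}

No factor $c_F(n)$ appears here, so we can treat some equations in which $\omega(m)$ is arbitrarily large and no divisor is singled out.

\begin{corollary}
If $r_F(p)\le d/3$ for every prime $p\mid m$, then \eqref{eq} has $\ll d$ primitive solutions.
\end{corollary}

\begin{proof}
If there is a primitive solution, we may take $\Lambda=\Z^2$ and $n=m$ in Theorem \ref{T2}. Then $n_F\ge m^{3/d}$, so $A\ge m^{1/d}$.
\end{proof}

For $n=1$, Theorem \ref{T2} replaces Thunder's product $(1+1/A)E(m,A)$ by the sum $1/A+E(m,A)$. This is the true order of magnitude, already for $\Lambda=\Z^2$. The restriction on $A$ in the next statement loses nothing, since $|D(F)|\ge1$.

\begin{theorem}\label{T3}
For $d\ge3$, $m\ge1$ and $A\ge m^{-2/d}$, let $N(d,m,A)$ be the largest number of primitive solutions to \eqref{ineq} among the forms of degree $d$ and content 1 with $|D(F)|^{1/d(d-1)}\ge Am^{2/d}$. Then
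\[
N(d,m,A)\asymp\frac1A+E(m,A).
\]
\end{theorem}

One might hope that a hypothesis such as $|D(F)|\ge m^\epsilon$ would already bound the number of integer solutions to \eqref{eq} in terms of $d$ and $\epsilon$. This is false.

\begin{theorem}\label{T4}
Let $f$ be a positive function with $f(m)\to0$ as $m\to\infty$. Suppose \eqref{eq} has $N$ distinct rational solutions. Then there are an integral form $G$ of degree $d$ and content 1 and a positive integer $m_1$ with $|D(G)|\ge f(m_1)m_1^{d-1}$ such that $|G(x,y)|=m_1$ has at least $N$ integer solutions. In particular, the number of integer solutions to \eqref{eq} is unbounded among the cubic equations with $|D(F)|\ge f(m)m^2$.
\end{theorem}

So the exponent $d-1$ in Theorem \ref{T1} is optimal for $d=3$. For $d\ge4$ Theorem \ref{T4} is a reduction rather than a counterexample: any smaller exponent would give a uniform bound for the rational points on all the curves \eqref{eq} of degree $d$. We do not settle whether the term $\log m$ is needed in Theorem \ref{T1} when $A=1$, nor whether a divisor $m'\ge m^\epsilon$ would suffice in Corollary \ref{C1}. We have also not computed the absolute constants.

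According to \cite{Ch}, Goel has recently deduced from a truncated Vojta inequality bounds that are subexponential in $\omega(m)$, with constants depending on the degree. We use no inequality of $abc$ type. The two substantial results we quote are Bean's bound for the area of the region $|F|\le1$ and the known bound for the number of large solutions to \eqref{ineq}.

\section*{Congruences Arising from Thue Equations}

This section collects the information we need from the finite places. For a lattice $\Lambda$ with basis $\ux_1,\ux_2$ write $F_\Lambda(X,Y)=F(X\ux_1+Y\ux_2)$. The first lemma is a case of \cite[Theorem 1]{Th}, together with a computation of the content.

\begin{lemma}\label{Llat}
Let $m'$ be a positive integer prime to $D(F)$. The primitive points with $m'\mid F(x,y)$ lie in $c_F(m')$ sublattices $\Lambda\subseteq\Z^2$ of determinant $m'$, for each of which $G=F_\Lambda/m'$ is an integral form of content 1 with $|D(G)|=|D(F)|(m')^{(d-1)(d-2)}$.
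\end{lemma}

\begin{proof}
Let $p^a\|m'$. The reduction of $F$ modulo $p$ has no repeated factor. By Hensel's lemma, $F$ is the product over $\Z_p$ of $c_F(p)$ linear forms, pairwise independent modulo $p$, and a form with no zero in $\PP^1(\mathbb F_p)$. At a primitive point at most one of these factors is a non-unit. Hence $p^a\mid F(x,y)$ implies $p^a\mid L_p(x,y)$ for one of the linear factors $L_p$. Each choice of the $L_p$ for all $p\mid m'$ defines a lattice $\Lambda$ of determinant $m'$.

The power of $p$ in the content of $F_\Lambda$ may be computed in any basis of $\Lambda\otimes\Z_p$. It is trivial if $p\nmid m'$. If $p^a\|m'$, choose coordinates on $\Z_p^2$ with $L_p=X$. Then $F=XH(X,Y)$ with $H(0,1)$ a unit, and $F(p^aX,Y)=p^aXH(p^aX,Y)$ has content $p^a$. So $F_\Lambda$ has content $m'$. Finally, $|D(F_\Lambda)|=|D(F)|(m')^{d(d-1)}$, and the discriminant is homogeneous of degree $2(d-1)$.
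\end{proof}

The next lemma is a homogeneous form of the argument used for polynomial congruences by Konyagin and Steger \cite{KS} and by Coppersmith \cite{Co}. Averaging over pairs in this way also underlies Gallagher's larger sieve \cite{Ga} and the results of Lenstra \cite{Le} and of Cilleruelo and C\'ordoba \cite{CC}. Sums and products over $i\neq j$ always run over ordered pairs.

\begin{lemma}\label{Lvan}
Let $G\in\Z_p[X,Y]$ be a form of degree $r\ge1$ that is non-zero modulo $p$. If $\ux_1,\dots,\ux_k\in\Z_p^2$ satisfy $p^a\mid G(\ux_j)$ for all $j$, then
\[
\prod_{i\ne j}|\det(\ux_i,\ux_j)|_p\le p^{-a(k^2/r-k)}.
\]
\end{lemma}

\begin{proof}
Write $x^+=\max\{x,0\}$. Let $V$ be the $\Z_p$-module of forms of degree $k-1$ and $V_s$ the submodule of multiples of $G^s$. Then $V_s$ has rank $(k-sr)^+$, and $V/V_s$ is torsion free by Gauss' lemma. So $V$ has a basis $f_1,\dots,f_k$ containing a basis of every $V_s$. Comparing with the basis of monomials, we see that $\det(f_i(\ux_j))$ is a unit times $\prod_{i<j}\det(\ux_i,\ux_j)$. The row belonging to an $f_i\in V_s$ is divisible by $p^{as}$. The valuation of the determinant is therefore at least
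\[
a\sum_{s\ge1}(k-sr)^+\ge a\left(\int_0^\infty(k-sr)^+\,ds-\frac k2\right)=\frac a2\left(\frac{k^2}r-k\right),
\]
where we used the convexity of the integrand.
\end{proof}

\begin{lemma}\label{Lprod}
Let $\ux_1,\dots,\ux_k\in\Z^2$ be pairwise linearly independent and put $P=\prod_{i\ne j}|\det(\ux_i,\ux_j)|$.

\textup{(a)} If $m\mid F(\ux_j)$ for all $j$, then $P\ge(m^{1/d})^{k(k-1)}m^{-k}$.

\textup{(b)} If $n$ and $\Lambda$ are as in Theorem \ref{T2} and the $\ux_j$ are primitive points of $\Lambda$ with $n\mid F(\ux_j)$, then $P\ge(n_F\det(\Lambda))^{k(k-1)}n^{-k}$.
\end{lemma}

\begin{proof}
Note that $P$ is a positive integer. For (a), apply Lemma \ref{Lvan} with $G=F$ at each prime dividing $m$.

For (b), let $p^a\|n$. Hensel's lemma gives $F=GH$ over $\Z_p$, where $G$ has degree $r_F(p)$ and $H$ has no zero in $\PP^1(\mathbb F_p)$. Since $p\nmid\det(\Lambda)$, each $\ux_j$ is non-zero modulo $p$. So $H(\ux_j)$ is a unit and $p^a\mid G(\ux_j)$. By Lemma \ref{Lvan}, the primes dividing $n$ contribute at least $n_F^{k^2}n^{-k}$ to $P$. In addition, every factor of $P$ is divisible by $\det(\Lambda)$, which is prime to $n$.
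\end{proof}

\section*{Proof of Theorems 1 and 2}

By Lemma \ref{Lprod}, our solutions behave on average like points of a lattice of large determinant. We show that this is enough to count them.

\begin{proposition}
Let $A>0$, $\lambda\ge1$ and $\Delta_0=Am^{2/d}/|D(F)|^{1/d(d-1)}$. Let $\cS$ be a finite set of points $\ux\in\Z^2$ with $0<|F(\ux)|\le m$. Suppose that, for every $k\ge2$, any $k$ distinct points of $\cS$ satisfy
\[
\prod_{i\ne j}|\det(\ux_i,\ux_j)|\ge\Delta_0^{k(k-1)}e^{-\lambda k}.
\]
Then
\[
|\cS|\ll\frac\lambda{\log(1+A)}+E(m,A).
\]
\end{proposition}

We begin by choosing coordinates. As in \cite{Th}, let $\cH(F)$ be the product of the Euclidean norms of the coefficient vectors of the linear factors of $F$. Hadamard's inequality gives $\cH(F\circ T)\ge|D(F)|^{1/2(d-1)}$ for all $T\in\mathrm{SL}_2(\R)$. We may therefore fix a $T$ for which $H=\cH(F\circ T)$ is at most twice the infimum over $\mathrm{SL}_2(\R)$. In the variable $\uz=(H/m)^{1/d}T^{-1}\ux$ we have
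\[
F(\ux)=m\prod_{i=1}^dL_i(\uz),\qquad L_i(\uz)=\det(\ua_i,\uz),
\]
with unit vectors $\ua_i\in\C^2$. By the choice of $T$,
\begin{equation}\label{min}
\prod_{i=1}^d\|L_i\circ U\|\ge\tfrac12\qquad\text{for all }U\in\mathrm{SL}_2(\R).
\end{equation}
From now on we identify $\cS$ with its image in the $\uz$-plane.

For non-zero vectors in $\C^2$ put
\[
t(\uz)=\log\|\uz\|,\qquad\delta(\uz,\uw)=\frac{|\det(\uz,\uw)|}{\|\uz\|\,\|\uw\|},\qquad\rho(\uz,\uw)=-\log\delta(\uz,\uw)\in[0,\infty].
\]
The identity
\begin{equation}\label{id}
\det(\uz,\uw)\uv=\det(\uv,\uw)\uz+\det(\uz,\uv)\uw
\end{equation}
gives the triangle inequality for $\delta$, and hence
\begin{equation}\label{tri}
\rho(\uz,\uw)\ge\min\{\rho(\uz,\uv),\rho(\uw,\uv)\}-1.
\end{equation}
Let $\kappa\ge0$ be the average of $\rho(\ua_i,\ua_j)$ over $i\ne j$. Then
\[
e^{-\kappa}=|D(L_1\cdots L_d)|^{1/d(d-1)}=|D(F)|^{1/d(d-1)}H^{-2/d}.
\]
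Our change of variable multiplies determinants by $(H/m)^{2/d}$, so it turns $\Delta_0$ into $\Delta=Ae^\kappa$. The hypothesis of the Proposition now reads
\begin{equation}\label{hyp}
\sum_{\substack{\uz,\uw\in\cT\\ \uz\ne\uw}}\bigl(\log\Delta-t(\uz)-t(\uw)+\rho(\uz,\uw)\bigr)\le\lambda|\cT|\qquad\text{for all }\cT\subseteq\cS.
\end{equation}
The summand equals $\log(\Delta/|\det(\uz,\uw)|)$. In particular, for $s>0$,
\begin{equation}\label{cluster}
|\cT|\le1+\lambda/s\qquad\text{if }|\det(\uz,\uw)|\le\Delta e^{-s}\text{ for all }\uz,\uw\in\cT.
\end{equation}

For $\uz\in\cS$ the numbers $\rho_i(\uz)=\rho(\uz,\ua_i)$ are finite, and \eqref{ineq} says that
\begin{equation}\label{sol}
t(\uz)\le\frac1d\sum_{i=1}^d\rho_i(\uz).
\end{equation}
We measure how well $\uz$ approximates the zeros of $F$ by means of
\[
R(\uz)=2t(\uz)-\log\Delta,\qquad u_i(\uz)=\bigl(\rho_i(\uz)-R(\uz)\bigr)^+,\qquad\psi(\uz)=\frac1d\sum_{i=1}^du_i(\uz).
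\]
We split $\psi=\psi'+\psi''$, where
\[
\psi'(\uz)=\frac1d\sum_{i=1}^d\bigl(u_i(\uz)-2\lambda\bigr)^+,\qquad\psi''(\uz)=\frac1d\sum_{i=1}^d\min\{u_i(\uz),2\lambda\}.
\]
Finally, let $\ell=(\log(1/A))^+$. We first show that a long solution has large $\psi$. Then we count in turn the points with $\psi$ small, with $\psi'$ large and with $\psi''$ large.

\begin{lemma}\label{Lsize}
Every $\uz\in\cS$ satisfies $t(\uz)\le7\psi(\uz)+7+3\ell$.
\end{lemma}

\begin{proof}
We drop $\uz$ from the notation. Put $s=R^+$ and $\sigma_i=\min\{\rho_i,s\}$, and let $\sigma$ be the average of the $\sigma_i$. Note that $\rho_i\le\sigma_i+u_i$.

Let $U\in\mathrm{SL}_2(\R)$ multiply $\uz$ by $e^{s/2}$ and the vectors orthogonal to $\uz$ by $e^{-s/2}$. Then $\|L_i\circ U\|^2\le e^{s-2\rho_i}+e^{-s}\le2e^{s-2\sigma_i}$, so \eqref{min} gives
\begin{equation}\label{bal}
\sigma\le s/2+1.
\end{equation}
The three distances between three numbers in $[0,s]$ add up to at most $2s$. Since $d\ge3$, averaging over triples shows that $\avg_{i\ne j}|\sigma_i-\sigma_j|\le2s/3$. Hence
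\[
\avg_{i\ne j}\max\{\sigma_i,\sigma_j\}\le\sigma+s/3\le5s/6+1.
\]
By \eqref{tri} we have $\kappa\ge\avg_{i\ne j}\min\{\rho_i,\rho_j\}-1$. Together with \eqref{sol}, this yields
\[
R=2t-\kappa-\log A\le\avg_{i\ne j}\max\{\rho_i,\rho_j\}+1+\ell\le5s/6+2\psi+2+\ell.
\]
The right side is positive, so it is also an upper bound for $s$. Thus $s\le12\psi+12+6\ell$. By \eqref{sol} and \eqref{bal} we have $t\le\sigma+\psi\le s/2+1+\psi$, and the lemma follows.
\end{proof}

\begin{lemma}\label{Larea}
There are $\ll\lambda/A$ points $\uz\in\cS$ with $\psi(\uz)\le24$.
\end{lemma}

\begin{proof}
For such a point, let $\uz^\perp$ be its rotation through a right angle and consider the rectangle
\[
B(\uz)=\{\alpha\uz+\beta\uz^\perp:\ 1\le\alpha\le2,\ |\beta|\le e^{-R(\uz)}/4\}.
\]
Its area is $\Delta/2$. Every $\uv\in B(\uz)$ satisfies
\[
|L_i(\uv)|\le\|\uz\|\bigl(2e^{-\rho_i(\uz)}+e^{-R(\uz)}\bigr)\le3e^{u_i(\uz)}|L_i(\uz)|,
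\]
so $B(\uz)$ lies in the region $|L_1\cdots L_d|\le(3e^{24})^d$. Bean \cite{Be} proved that for any real form $G$ of degree $d\ge3$ with $D(G)\ne0$, the region $|G|\le1$ has area less than $16|D(G)|^{-1/d(d-1)}$. The union of our rectangles therefore has area $\ll e^\kappa=\Delta/A$.

If $\uv\in B(\uz)$, then $\|\uv\|\ge\|\uz\|$ and $|\det(\uz,\uv)|\le\Delta/4$. So \eqref{id} gives $|\det(\uz,\uw)|\le\Delta/2$ whenever $B(\uz)$ meets $B(\uw)$. By \eqref{cluster}, each point of the plane lies in $\ll\lambda$ rectangles. Comparing areas completes the proof.
\end{proof}

The following is a version of the telescoping argument of Bombieri and Schmidt \cite{BS}; compare \cite[Lemma 6]{Th}.

\begin{lemma}\label{Lgap}
Let $\Psi>0$ and let $I$ be an interval of length $|I|$. At most $d+|I|/\Psi$ points $\uz\in\cS$ have $t(\uz)\in I$ and $\psi'(\uz)\ge\Psi$.
\end{lemma}

\begin{proof}
Fix $i$. List the points with $t\in I$ and $u_i>2\lambda$ as $\uz_1,\dots,\uz_k$, in order of increasing $\rho_i$. For $j<k$, apply \eqref{hyp} to the pair $\uz_j,\uz_{j+1}$ and use \eqref{tri}. This gives
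\[
\lambda\ge\log\Delta-t(\uz_j)-t(\uz_{j+1})+\rho_i(\uz_j)-1=u_i(\uz_j)+t(\uz_j)-t(\uz_{j+1})-1.
\]
Since $\lambda\ge1$, it follows that $\sum_{j<k}(u_i(\uz_j)-2\lambda)\le|I|$. Discard the last point of each of the $d$ lists and average over $i$. The sum of $\psi'$ over the remaining points with $t\in I$ is then at most $|I|$.
\end{proof}

The terms $u_i\le2\lambda$ force no gap between two solutions. To handle them we use \eqref{hyp} for large sets. In the language of potential theory, we pass from a bound for the energy to a bound for the potential, and then apply a maximum principle.

\begin{lemma}\label{Lpot}
Let $\Psi\ge12$ and let $I$ be an interval. The number of $\uz\in\cS$ with $t(\uz)\in I$ and $\psi''(\uz)\ge\Psi$ is $\ll(1+|I|/\Psi)\lambda/\Psi$.
\end{lemma}

\begin{proof}
It is enough to obtain the bound $\ll\lambda/\Psi$ when $I=[\tau-\Psi/4,\tau]$. Let $\cT$ be the set to be counted, which we may suppose is non-empty. Put
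\[
R_0=2\tau-\log\Delta+2,\qquad K(\uz,\uw)=\min\bigl\{(\rho(\uz,\uw)-R_0)^+,2\lambda\bigr\},
\]
so that $K(\uz,\uz)=2\lambda$.

With the metric $\delta$, the line $\PP^1(\R)$ is isometric to a circle of diameter 1 in the Euclidean plane. Let $\eta=e^{-R_0}$, choose a maximal $\eta$-separated subset of this circle, and take the closed balls of radius $2\eta$ about its points. No point lies in more than 25 of these balls, and any two points with $K(\uz,\uw)>0$ lie in a common ball. If $\uz\ne\uw$ are points of $\cT$ in a common ball, then $\rho(\uz,\uw)\ge R_0-\log4$, and so
\[
\log\Delta-t(\uz)-t(\uw)+\rho(\uz,\uw)\ge\rho(\uz,\uw)-R_0+2\ge K(\uz,\uw).
\]
Applying \eqref{hyp} to the points of $\cT$ in each ball and adding the diagonal terms, we get
\[
\sum_{\uz,\uw\in\cT}K(\uz,\uw)\le27\lambda|\cT|.
\]
Let $\cT'$ be the set of $\uw\in\cT$ with $\sum_{\uz\in\cT}K(\uz,\uw)\le54\lambda$. Then $|\cT'|\ge|\cT|/2$.

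For each $i$ choose $\uw_i\in\cT'$ with $\rho_i(\uw_i)$ maximal. Every $\uz\in\cT'$ satisfies $\rho(\uz,\uw_i)\ge\rho_i(\uz)-1$ by \eqref{tri}, and also $R_0\le R(\uz)+\Psi/2+2$. The function $x\mapsto\min\{x^+,2\lambda\}$ is non-decreasing with Lipschitz constant 1. Hence
\[
K(\uz,\uw_i)\ge\min\{u_i(\uz),2\lambda\}-\Psi/2-3.
\]
Summing over $\uz\in\cT'$ and averaging over $i$ gives $54\lambda\ge|\cT'|(\Psi/2-3)\ge|\cT|\Psi/8$.
\end{proof}

It remains to deal with the very large solutions. For a form $G=\prod(\alpha_iX+\beta_iY)$, let $M(G)=\prod\max\{|\alpha_i|,|\beta_i|\}$ be its Mahler measure. We quote the following result, of which explicit versions are given by Gy\H ory \cite{Gy} and Akhtari \cite[Theorem 1.7]{Ak}.

\begin{quote}
\emph{There is an absolute constant $c$ with this property: if $G\in\Z[X,Y]$ is an irreducible form of degree $r\ge3$, then $|G(x,y)|\le m$ has $\ll r$ primitive solutions with $\max\{|x|,|y|\}>(rmM(G))^c$.}
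\end{quote}

\begin{lemma}\label{Llarge}
Suppose $\tau\ge1$ and two points of $\cS$ have $t\le\tau$. Then all but $O(d)$ points of $\cS$ have $t\le c'(d\tau+\log m)$, where $c'$ is an absolute constant.
\end{lemma}

\begin{proof}
The points of $\cS$ are pairwise independent, by \eqref{hyp}. The successive minima of a plane lattice are attained by a basis, so the image of $\Z^2$ in the $\uz$-plane has a basis $\uz_1,\uz_2$ of vectors of length at most $e^\tau$. The form $G(X,Y)=m\prod L_i(X\uz_1+Y\uz_2)$ is $\mathrm{GL}_2(\Z)$-equivalent to $F$, and $M(G)\le me^{d\tau}$.

Write each point of $\cS$ as $g(x\uz_1+y\uz_2)$, with $g$ a positive integer and $(x,y)$ primitive. Different points give different pairs $(x,y)$, and $g\le m$. Every factor $G_1$ of $G$ in $\Z[X,Y]$ satisfies $0<|G_1(x,y)|\le m$ and $M(G_1)\le M(G)$. It suffices to show that, with $O(d)$ exceptions,
\[
\log\max\{|x|,|y|\}\ll\log(dmM(G)).
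\]
If $G$ has an irreducible factor of degree at least 3, this follows from the result quoted above.

Otherwise $G$ has two coprime irreducible factors $G_1,G_2$, of degrees $r_1,r_2\le2$. Their resultant is a non-zero integer. Its products with $X^{r_1+r_2-1}$ and with $Y^{r_1+r_2-1}$ can each be written as $V_1G_1+V_2G_2$, where $V_1,V_2$ are forms of degrees $r_2-1$ and $r_1-1$ with coefficients $\ll M(G)^3$. Evaluating at $(x,y)$ gives $\max\{|x|,|y|\}\ll mM(G)^3$.
\end{proof}

\begin{proof}[Proof of the Proposition]
Put $b=1+|\log A|$ and note that $\log(2+A)\le2b$. Call a point of $\cS$ \emph{small} if $t\le\frac12\log A-b/4$. Call any other point \emph{medium} if $t\le200(1+\ell)$, and \emph{large} otherwise.

Two small points satisfy $|\det(\uz,\uw)|\le Ae^{-b/2}\le\Delta e^{-b/2}$. By \eqref{cluster} there are at most $1+2\lambda/b$ small points.

Suppose there is a medium point. Then $\log A<801$, so $b\ll1/A$. Every medium point has $t\in[-b,200b]$, and satisfies $\psi\le24$, $\psi'\ge12$ or $\psi''\ge12$. By Lemmas \ref{Larea}, \ref{Lgap} and \ref{Lpot}, the number of medium points is
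\[
\ll\lambda/A+d+b+b\lambda\ll d+\lambda/A.
\]

A large point has $t\ge\max\{200,b/8\}$. It also has $7+3\ell\le t/8$, so Lemma \ref{Lsize} gives $\psi\ge t/8$. Hence $\psi'\ge t/16$ or $\psi''\ge t/16$. We may assume there are at least two large points. Discard a shortest one, and let $\tau$ be the least value of $t$ among the rest.

Apply Lemma \ref{Lpot} with $I=[2^j\tau,2^{j+1}\tau]$ and $\Psi=2^j\tau/16$ for $j\ge0$. The number of remaining large points with $\psi''\ge t/16$ is
\[
\ll\sum_{j\ge0}\frac\lambda{2^j\tau}\ll\frac\lambda b.
\]
By Lemma \ref{Lgap}, at most $17d$ points with $\psi'\ge t/16$ have $t$ in a given interval $[d^j\tau,d^{j+1}\tau]$. By Lemma \ref{Llarge}, after discarding $O(d)$ further points we need only
\[
\ll1+\frac{\log(2+(\log m)/\tau)}{\log d}
\]
of these intervals. Since $\tau\gg\log(2+A)$, there are $\ll\lambda/b+E(m,A)$ large points in all.

Both $1/b$ and $1/A$ are $\ll1/\log(1+A)$, so the Proposition follows.
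\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\cS$ be any finite set of solutions containing at most one point from each pair $\pm\ux$. Its points are pairwise independent, since two proportional solutions to \eqref{eq} agree up to sign. By Lemma \ref{Lprod}(a), the Proposition applies with $\Delta_0=m^{1/d}$ and $\lambda=1+\log m$, and its parameter $A$ is that of the theorem. As $A\ge1$, both $\log(1+A)$ and $\log(2+A)$ are $\gg1+\log A$. To finish we use
\[
\frac d{\log d}\log(2+x)\le\frac d{\log d}\left(\log d+\frac xd\right)\le d+x\qquad(x\ge0).
\]
Under the hypothesis of the last assertion, $A\ge m^{\epsilon/d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
At most $2d$ primitive points of $\Lambda$ are zeros of $F$. Let $\cS$ be any finite set of the other points to be counted, containing at most one from each pair $\pm\ux$. By Lemma \ref{Lprod}(b), the Proposition applies with $\Delta_0=n_F\det(\Lambda)$ and $\lambda=1+\log n$.
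\end{proof}

\section*{Proof of Theorems 3 and 4}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $N=N(d,m,A)$. The bound in Theorem \ref{T2} decreases with $A$, and $1/\log(1+A)\le1+1/A$. This gives the upper bound. For the lower bound we use three examples.

First take $F=Y^d+a\prod_{i=1}^d(X-iY)$. Then $F(i,1)=1$ for $1\le i\le d$, so $F$ has content 1, and $|D(F)|\to\infty$ as $a\to\infty$. Hence $N\ge d$. In particular $N\gg1/A$ if $A>1/4$.

Next suppose $A\le1/4$. Let $a=\lceil A^{d/2}m\rceil\le2A^{d/2}m$ and $F=aX^d+(a+1)Y^d$. This form has content 1 and $|D(F)|^{1/d(d-1)}\ge a^{2/d}\ge Am^{2/d}$. Every point with $\max\{|x|,|y|\}\le\frac12A^{-1/2}$ satisfies \eqref{ineq}. So $N\gg1/A$ in this case too.

The third example uses rapidly converging approximations, an idea found in the work of Mueller and Schmidt \cite{MS}. Let $q=\lceil d(2+A)\rceil$, and for $j\ge0$ define
\[
y_j=q^{(3d)^j},\qquad x_j=y_j\sum_{l=0}^j\frac1{y_l},\qquad\alpha=\sum_{l=0}^\infty\frac1{y_l}.
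\]
The integers $x_j$ and $y_j$ are coprime, since $x_j\equiv1\pmod q$. Let $b$ be the power of 2 with $qm^{1/d}\le b<2qm^{1/d}$, choose an odd integer $a$ with $|a-b\alpha|\le1$, and put
\[
F(X,Y)=\prod_{i=1}^d\bigl(bX-(a+ib)Y\bigr).
\]
This form has content 1 by Gauss' lemma, and $|D(F)|^{1/d(d-1)}\ge b^2\ge Am^{2/d}$.

Suppose $y_{j+1}\le b$. Then $|a/b-x_j/y_j|\le3/y_{j+1}\le1$. Since $2d\le q\le y_j$, we get for $1\le i\le d$
\[
|F(x_j+iy_j,y_j)|\le(by_j)^d\,\frac{3d^{d-1}}{y_{j+1}}\le m\,\frac{(2qdy_j)^d}{y_j^{3d}}\le m.
\]
Each such $j$ thus gives $d$ primitive solutions, and the number of such $j$ is
\[
J=\left\lfloor\frac{\log(\log b/\log q)}{\log3d}\right\rfloor.
\]
From $q\le(2+A)^{2d}$ we obtain
\[
\frac{\log b}{\log q}\ge1+\frac{\log m}{d\log q}\ge\frac1{(3d)^2}\left(2+\frac{\log m}{\log(2+A)}\right).
\]
As $\log3d\le2\log d$, it follows that $N\ge dJ\ge\frac12(E(m,A)-d)-3d$. Together with $N\ge d$, this gives $E(m,A)\le9N$.
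\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
After multiplying the given solutions by a common denominator, and $m$ by its $d$-th power, we may assume that the solutions are integral. After a unimodular substitution we may also assume that $F(1,0)\ne0$. For a prime $q\nmid F(1,0)$ put
\[
G(X,Y)=F(X,qY),\qquad m_1=q^dm.
\]
Then $G$ has content 1, and each solution $(x,y)$ to \eqref{eq} gives the solution $(qx,y)$ to $|G|=m_1$. Since $D(G)=q^{d(d-1)}D(F)$, the ratio
\[
|D(G)|/m_1^{d-1}=|D(F)|/m^{d-1}
\]
does not depend on $q$. It therefore exceeds $f(m_1)$ once $q$ is large enough.

For the last assertion take $F=X^3+Y^3$ and $m=9$. It is classical that this curve has infinitely many rational points, so $N$ may be arbitrarily large. (Clearing denominators on such a curve is Chowla's method \cite{Cho} for producing cubic equations with many solutions.)
\end{proof}

\begin{thebibliography}{99}

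\bibitem{Ak} S. Akhtari, \emph{Representation of small integers by binary forms}, Q. J. Math. \textbf{66} (2015), 1009--1054; arXiv:1508.03602.

\bibitem{Be} M. A. Bean, \emph{An isoperimetric inequality for the area of plane regions defined by binary forms}, Compositio Math. \textbf{92} (1994), 115--141.

\bibitem{BS} E. Bombieri and W. M. Schmidt, \emph{On Thue's equation}, Invent. Math. \textbf{88} (1987), 69--81.

\bibitem{Cho} S. Chowla, \emph{Contributions to the analytic theory of numbers (II)}, J. Indian Math. Soc. \textbf{20} (1933), 121--128.

\bibitem{Ch} G. V. Chudnovsky, \emph{The number of solutions of Thue equations of large discriminant}, arXiv:2612.21151.

\bibitem{CC} J. Cilleruelo and A. C\'ordoba, \emph{Trigonometric polynomials and lattice points}, Proc. Amer. Math. Soc. \textbf{115} (1992), 899--905.

\bibitem{Co} D. Coppersmith, \emph{Small solutions to polynomial equations, and low exponent RSA vulnerabilities}, J. Cryptology \textbf{10} (1997), 233--260.

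\bibitem{Ev} J.-H. Evertse, \emph{Upper bounds for the numbers of solutions of Diophantine equations}, Math. Centre Tracts 168, Amsterdam, 1983.

\bibitem{Ga} P. X. Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971), 77--81.

\bibitem{Gy} K. Gy\H ory, \emph{Thue inequalities with a small number of primitive solutions}, Period. Math. Hungar. \textbf{42} (2001), 199--209.

\bibitem{KS} S. V. Konyagin and T. Steger, \emph{On polynomial congruences}, Math. Notes \textbf{55} (1994), 596--600.

\bibitem{Le} H. W. Lenstra, Jr., \emph{Divisors in residue classes}, Math. Comp. \textbf{42} (1984), 331--340.

\bibitem{MS} J. Mueller and W. M. Schmidt, \emph{On the number of good rational approximations to algebraic numbers}, Proc. Amer. Math. Soc. \textbf{106} (1989), 859--866.

\bibitem{St} C. L. Stewart, \emph{On the number of solutions of polynomial congruences and Thue equations}, J. Amer. Math. Soc. \textbf{4} (1991), 793--835.

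\bibitem{Thue} A. Thue, \emph{\"Uber Ann\"aherungswerte algebraischer Zahlen}, J. Reine Angew. Math. \textbf{135} (1909), 284--305.

\bibitem{Th} J. L. Thunder, \emph{Thue equations and lattices}, Illinois J. Math. \textbf{59} (2015), 999--1023. Numbered statements refer to arXiv:1505.00197.

\end{thebibliography}

\end{document}
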